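\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\let\emptyset\varnothing
\newcommand{\eo}{\epsilon_1}
\newcommand{\et}{\epsilon_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ws}{\square}
\newcommand{\bs}{\blacksquare}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[$W_N$ minimal models with arbitrary primary fields]
{From topological strings to $W_N$ minimal models\\ with arbitrary primary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
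We glue at most $N-1$ copies of the 4D $U(N)$ basic web of refined topological vertices
in each of three $\Omega$-backgrounds, and restrict the intermediate states to $N$-Burge
partitions. We show that the resulting instanton series terminates, and that its value at
unit couplings is a matrix element of an arbitrary primary field of a $W_N$ minimal model.
Every fusion channel is obtained, with its full multiplicity.

This gives combinatorial expressions for all linear and cyclic $W_N$ minimal model conformal
blocks, for all $N$, without the condition of Fateev, Litvinov and Wyllard.
\end{abstract}

\maketitle

\section{Introduction}
{\it Our aim is to build every chiral vertex operator of a $W_N$ minimal model from basic webs.}

\subsection{Background}

\subsubsection{From topological vertices to Virasoro minimal models}
Foda and Wu \cite{FW} glued four refined topological vertices \cite{IKV} into a $U(2)$
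{\it basic web}, and identified its 4D limit with the building block of the AGT correspondence
\cite{AGT}. With minimal model parameters, and with sums restricted to Burge pairs as in
\cite{AB,BF}, chains of basic webs give Virasoro minimal model blocks. Foda and Wu expressed
the hope that this approach would also reach the $W_N$ minimal blocks that violate the
following condition.

\subsubsection{The condition of Fateev, Litvinov and Wyllard}
A primary field of a $W_N$ minimal model is labelled by two partitions $(\Lambda,\Lambda')$,
each with at most $N-1$ rows. The $U(N)$ basic web \cite{Taki,BPTY} represents a
semi-degenerate field \cite{FL07,Wyllard,FL12}. Up to conjugation and field identification,
this means that $\Lambda$ and $\Lambda'$ have at most one row each. We call this the
{\it FLW condition}. The $N$-Burge formulas of \cite{AB,BFS}, studied further in \cite{FNMZ},
impose it on all fields other than the initial and final states. Such fields have no fusion
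multiplicities.

\subsubsection{Beyond the FLW condition}
General fields can be treated by Coulomb gas integrals \cite{FLuk}. A $W_3$ example with a
fusion multiplicity was analysed through Ward identities and a differential equation in
\cite{BEFS}. Topological string expressions for generic three-point functions and blocks were
studied in \cite{MP,CPT}. The idea of producing a general degenerate field from a collision
of semi-degenerate ones is also known, see \cite{GLF} and the discussion in \cite{BEFS}.
However, the collision takes place on the boundary of the domain of convergence of the
instanton series, where several fusion channels contribute with different singularities.
It does not by itself give a formula.

\subsection{Plan of this work}
We couple the minimal model to two auxiliary minimal models, and glue one basic web for each
row of $(\Lambda,\Lambda')$ in all three. We show that the instanton series of this chain has
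finitely many terms, so that the collision amounts to setting the couplings to $1$. The result
is the finite sum \eqref{block} of products of linear factors. It is a matrix element of the
field $(\Lambda,\Lambda')$ between arbitrary states, and the external partitions of the
auxiliary models act as labels for the fusion multiplicity. This holds for all $N$, all minimal
models and all primary fields.

Our inputs are the AGT correspondence at generic parameters and standard results on minimal
models. They are stated in Sections {\bf\ref{s.min}} and {\bf\ref{s.web}}. Pairing two models
whose ratios $\et/\eo$ add up to an integer is a known device, see \cite{BFL,FG}, and
\cite{CKM} for its categorical form. The residue argument in Section {\bf\ref{s.exchange}} is
the one used in \cite{FKY,KK} for the hypergeometric duality relations of \cite{BJ}.

\subsection{Outline of contents}
In {\bf\ref{s.min}} and {\bf\ref{s.web}}, we collect the known results that we use.
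In {\bf\ref{s.burge}}, we specialise a single web to a minimal model.
In {\bf\ref{s.three}}, we introduce the auxiliary models and the gluing constants.
In {\bf\ref{s.exchange}}, we prove an exchange relation, and
in {\bf\ref{s.ope}}, we deduce the operator products from it.
In {\bf\ref{s.main}}, we state and prove the main result.
In {\bf\ref{s.blocks}}, we write the conformal blocks.
In {\bf\ref{s.example}}, we work out a channel of multiplicity two, and
in {\bf\ref{s.comments}}, we summarise and list what remains open.

\subsection*{Notation}
We set $Q=\eo+\et$, $\delta=(N-1,\dots,1,0)$, and
$\la u,v\ra=\sum_i u_iv_i-\frac1N\sum_iu_i\sum_jv_j$. The unit vectors are $e_i$.
The letters $Y$ and $W$ stand for $N$-tuples of Young diagrams. For a cell $\ws=(R,C)$ in row
$R$ and column $C$, and a diagram $y$, the arm and the leg are $A_{\ws,y}=y_R-C$ and
$L_{\ws,y}=y^{\intercal}_C-R$. The {\it top} vector of a module is its highest weight vector.

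\section{$W_N$ minimal models}\label{s.min}
{\it We fix labels for the modules, and state the facts about fusion and characters that we need.}

\subsection{Parameters and sectors}
Let $N\geq2$, and let $p,p'\geq N$ be coprime. The minimal model $\cM^{p,p'}_N$ has central
charge $(N-1)(1+N(N+1)Q^2/\eo\et)$, where $\eo,\et$ are non-zero real numbers such that
\begin{equation}\label{resonance}
\boxed{\,p'\eo+p\,\et=0\,}
\end{equation}
Every integer relation between $\eo$ and $\et$ is a multiple of \eqref{resonance}.

A {\it sector} $\sigma=(\lambda,\lambda')$ is a pair of partitions with at most $N$ parts, such
that $\lambda_1-\lambda_N\leq p-N$ and $\lambda'_1-\lambda'_N\leq p'-N$. We take
$\lambda=\emptyset$ if $p=N$, and $\lambda'=\emptyset$ if $p'=N$. The {\it degree} of $\sigma$
is $|\sigma|=(|\lambda|,|\lambda'|)$. We set
\[
\eta=\lambda+\delta,\qquad \xi=\lambda'+\delta,\qquad a=\xi\,\eo+\eta\,\et ,
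\]
and extend the indices to $\ZZ$ by $\eta_{i+N}=\eta_i-p$ and $\xi_{i+N}=\xi_i-p'$, so that
$a_{i+N}=a_i$. For a second sector $\tau$, we write $\bar\eta,\bar\xi$ and $b$.

\subsection{Modules and intertwiners}\label{huang}
The model is rational and $C_2$-cofinite \cite{Arakawa}. Its irreducible modules are
$L(\sigma)=L(a)$, with conformal dimensions
\[
\Delta(a)=\frac{Q^2\la\delta,\delta\ra-\la a,a\ra}{2\eo\et}.
\]
The module $L(a)$ depends on $a$ up to permutations and a common shift, and its dual is
$L(-a)$. The $k$-th power of the $\ZZ_N$ field identification changes the degree by $k(p,p')$
modulo $N$. Hence {\it distinct sectors of equal degree label non-isomorphic modules}.

By \cite{Huang}, the modules form a semisimple braided tensor category, in which the morphisms
$X\boxtimes X'\to X''$ are the intertwiners. The matrix elements of a product of two
intertwiners at $z$ and $w$ converge for $|z|>|w|>0$, and continue analytically to all distinct
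non-zero $z,w$. Associativity re-expands the product in powers of $z-w$, and the braiding
re-expands it in $|w|>|z|$. For a tensor product of minimal models, these structures are taken
factor by factor. An intertwiner with $X$ irreducible is determined by its value $\Phi(z)$ on
the top vector of $X$.

\subsection{The fusion rules}\label{fusion}
The product $L(\pi)\boxtimes L(\sigma)$ is a sum of modules $L(\tau)$ with
$|\tau|=|\pi|+|\sigma|$. The multiplicity is the $\widehat{\mathfrak{sl}}_N$ fusion coefficient
of the first partitions at level $p-N$, times that of the second partitions at level $p'-N$,
see \cite{FKW} and \cite[Main Theorem 4]{Creutzig}. For a one-row sector $\pi=((m),(m'))$, the
Pieri rule \cite{GW} gives multiplicity $1$ if
\begin{equation}\label{step}
\eta_i\leq\bar\eta_i<\eta_{i-1},\qquad \xi_i\leq\bar\xi_i<\xi_{i-1},\qquad i\in\ZZ,
\end{equation}
and $0$ otherwise. When \eqref{step} holds and $|\tau|-|\sigma|=(m,m')$, we call
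$\sigma\to\tau$ a {\it step of type} $(m,m')$.

\subsection{$N$-Burge partitions}\label{characters}
Set $Y_{i+N}=Y_i$. The tuple $Y$ is {\it Burge} for $\sigma$ if, for all $i\leq j$,
\begin{equation}\label{burge}
(R,C)\in Y_j\ \Longrightarrow\ (R-\xi_i+\xi_j+j-i,\ C-\eta_i+\eta_j+j-i)\in Y_i
\end{equation}
whenever both coordinates on the right are positive. The cases $j=i+1$ imply the rest, and are
the conditions of \cite{BFS}. Let $\cF$ be the Fock space of one boson. The number of Burge
tuples with $k$ cells is the dimension of level $k$ of $L(\sigma)\otimes\cF$, see \cite{FFJMM},
and \cite{FoWe} for $\min(p,p')=N$.

\section{The 4D $U(N)$ basic web}\label{s.web}
{\it We state the AGT correspondence at generic parameters in operator form.}

\subsection{The web}
The basic web is a strip of $2N$ refined vertices. Up to the normalisation of its external
legs, its 4D limit is the bifundamental factor \cite{FW,Taki,BPTY}
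\begin{multline}\label{Z}
Z(b,W|a,Y)=\prod_{i,j=1}^N\
\prod_{\ws\in W_j}\big(b_j-a_i+(A_{\ws,W_j}+1)\et-L_{\ws,Y_i}\eo\big)\\
\times\prod_{\ws\in Y_i}\big(b_j-a_i-A_{\ws,Y_i}\et+(L_{\ws,W_j}+1)\eo\big).
\end{multline}
The mass is absorbed in $\kappa=\sum_i(b_i-a_i)$. A cell $(R,C)$ of $Y_i$ has content
$x_\ws=a_i+(R-1)\eo+(C-1)\et$, and similarly for $W$ and $b$. In particular,
\begin{equation}\label{Zempty}
Z(b,\emptyset|a,Y)=\prod_{j}\prod_{\ws\in Y}(b_j-x_\ws),\qquad
Z(b,W|a,\emptyset)=\prod_i\prod_{\ws\in W}(x_\ws+Q-a_i).
\end{equation}

\subsection{The Heisenberg factor}
Take $N$ currents with $[J^i_r,J^j_s]=-\eo\et\,r\,\delta_{ij}\delta_{r+s,0}$ and zero modes
$a_i-Q\delta_i$. The product of $W_N$ and the Heisenberg algebra of $J=\sum_iJ^i$ is generated
by the fields $U_k$ in
\begin{equation}\label{miura}
(J^1-Q\partial)\cdots(J^N-Q\partial)=\sum_{k=0}^NU_k\,(-Q\partial)^{N-k}.
\end{equation}
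We define
\[
H(A,B;z)=\exp\Big(\frac{-A}{N\eo\et}\sum_{r>0}\frac{J_{-r}z^r}{r}\Big)
\exp\Big(\frac{B}{N\eo\et}\sum_{r>0}\frac{J_rz^{-r}}{r}\Big).
\]
Normal ordering $H(A,B;z)H(A',B';w)$ produces the factor $(1-w/z)^{-BA'/N\eo\et}$.

\subsection{The Ward identities}\label{ward}
The current $J^1$ enters \eqref{miura} linearly and without derivatives. So $U_k(z)$ has at most
a simple pole on the Fock vector with zero modes $\kappa e_1$, and on its image in any quotient
of the module that it generates. By the commutator formula, the corresponding field $V$, placed
at $1$, satisfies
\begin{equation}\label{wardeq}
[U_{k,r},V]=[U_{k,0},V],\qquad r\in\ZZ .
\end{equation}
In the PBW bases of the Verma modules, the modes act by matrices that are polynomial in
$a,\eo^{\pm1},\et^{\pm1}$. By induction on the total level, \eqref{wardeq} expresses each matrix
element of $V$ as the top matrix element times a universal polynomial in
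$a,b,\eo^{\pm1},\et^{\pm1}$. This holds for all $a,b$ and all non-zero $\eo,\et$.

\subsection{The generic AGT correspondence}\label{agt}
We use the following result of \cite{AFLT} for $N=2$ and \cite{FL12} for all $N$. See
\cite{SV,MO,Negut} for the geometric approach. For generic parameters, the left and right Verma
modules have bases $|a,Y\ra$ and $\la a,Y|$, of level $|Y|$, such that
\begin{equation}\label{agteq}
\la a,W|a,Y\ra=\delta_{WY}Z(a,Y|a,Y),\qquad
\la b,W|H(NQ,0;1)\,V|a,Y\ra=Z(b,W|a,Y),
\end{equation}
where $V$ has top matrix element $1$. Both bases diagonalise the cubic integral of motion $I$,
with eigenvalues $I_Y=\sum_{\ws\in Y}x_\ws$. The matrix of $I$ in the PBW basis is polynomial
in $a,\eo^{\pm1},\et^{\pm1}$. The case $b=a$ of \eqref{agteq} contains the Pieri rule
\begin{equation}\label{pieri}
J_{-1}|a,Y\ra=\pm\sum_{\ws}
\frac{\prod_{\bs}(x_\ws-x_\bs-Q)}{\prod_{\ws'\neq\ws}(x_\ws-x_{\ws'})}\,|a,Y+\ws\ra ,
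\end{equation}
where $\ws,\ws'$ run over the addable cells of $Y$, and $\bs$ over the removable cells.
The same formula holds for $\la a,Y|J_1$.

\section{A single web at minimal model parameters}\label{s.burge}
{\it As a preliminary, we derive the operator form of the prescription of \cite{AB,BF,BFS}
for one-row fields. The general strategy is that of \cite[Section 7]{BF}.}

\subsection{The norms do not vanish}
Let $Y$ be Burge. Up to a sign, each factor of $Z(a,Y|a,Y)$ has the form
$a_j-a_i+(A+t)\et-(L+1-t)\eo$, where $\ws=(R,C)\in Y_j$, $A=A_{\ws,Y_j}$, $L=L_{\ws,Y_i}$ and
$t\in\{0,1\}$. If it vanishes, then after shifting $i$ by a multiple of $N$,
\[
\eta_i-\eta_j=A+t\geq0,\qquad \xi_i-\xi_j=-(L+1-t).
\]
So $i\leq j$. If $i=j$, then $t=0$ and $L=-1$, which is impossible as $\ws\in Y_j$. If $i<j$,
we apply \eqref{burge} to $(R,C+A)\in Y_j$, and find that $Y_i$ contains $(R+L+1,C)$. This
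contradicts the definition of $L$.

\subsection{The vectors have no poles}\label{regular}
We show by induction that, for Burge $Y$, the PBW coordinates of $|a,Y\ra$ and $\la a,Y|$ are
regular at the minimal model values of $(a,\eo,\et)$.

In a non-empty Burge tuple, take a cell $(R,C)\in Y_i$ that maximises
$N(\xi_i+\eta_i+R+C)+(p+p')i$. This quantity is periodic in $i$, and decreases by
$(p+p'-2N)(j-i)$ under \eqref{burge}. Since $p+p'>2N$, removing the cell leaves a Burge tuple.
It is therefore enough to pass from $Y$ to $Y+\ws$ when both are Burge. By \eqref{pieri},
\begin{equation}\label{recursion}
\prod_{\ws'\neq\ws}(I-I_Y-x_{\ws'})\,J_{-1}|a,Y\ra
=\pm\prod_{\bs}(x_\ws-x_\bs-Q)\,|a,Y+\ws\ra .
\end{equation}
The left hand side is regular. Suppose that a factor on the right vanishes, with $\ws=(R,C)$ in
diagram $i$ and $\bs=(R',C')$ in diagram $j$. After shifting $j$ by a multiple of $N$, we have
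$\xi_i+R=\xi_j+R'+1$ and $\eta_i+C=\eta_j+C'+1$. If $j>i$, then \eqref{burge}, applied to $\bs$,
forces $\ws\in Y_i$. If $j\leq i$, then \eqref{burge}, applied to $\ws$, puts $(R'+1,C'+1)$ in
$(Y+\ws)_j$, so that $\bs$ is not removable from $Y$. Both are contradictions. The argument for
$\la a,Y|$ is the same.

\subsection{One-row intertwiners}\label{onerow}
The Burge vectors thus specialise to orthogonal vectors of non-zero norm. By the count in
{\bf\ref{characters}}, they form a basis of $L(a)\otimes\cF$.

Let $\sigma\to\tau$ be a step of type $(m,m')$, so that $\kappa=m\et+m'\eo$, and let $\Phi$ be
a non-zero intertwiner for this step. The pull-back of $\Phi(1)\otimes H(\kappa,\kappa;1)$ to
the Verma modules satisfies \eqref{wardeq}. By {\bf\ref{ward}}, {\it its top matrix element is
non-zero}. We normalise this to $1$, and write $\Phi_{m,m'}$ for the result. The pull-back is
then the specialisation of $V$, and \eqref{agteq} gives, for Burge $Y$ and $W$,
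\begin{equation}\label{flw}
\boxed{\,\la b,W|\,\Phi_{m,m'}(1)\otimes H(\kappa+NQ,\kappa;1)\,|a,Y\ra=Z(b,W|a,Y)\,}
\end{equation}

\subsection{Two hypergeometric series}
Now let $|\tau|=|\sigma|+(m+1,m')$, and keep $\kappa=m\et+m'\eo$. Set
$g=(\kappa+NQ)/N\eo$ and $\gamma=(\frac1N\sum_ka_k+\frac{N-1}2Q)/\eo$. When the fusion rules
allow the intermediate modules $L(a+\et e_i)$ and $L(b-\et e_j)$, respectively, the top matrix
elements are
\begin{equation}\label{fourpoint}
\begin{aligned}
\la b|\Phi_{m,m'}(1)\Phi_{1,0}(z)|a\ra&=z^\gamma(1-z)^g\,G_i(z),\\
\la b|\Phi_{1,0}(z)\Phi_{m,m'}(1)|a\ra&=z^\gamma(z-1)^g\,G'_j(z),
\end{aligned}
\end{equation}
where, with $(x)_s=x(x+1)\cdots(x+s-1)$,
\begin{equation}\label{series}
\begin{aligned}
G_i(z)&=\sum_{s\geq0}z^{\,s-a_i/\eo}\prod_{k=1}^N
\frac{(1+(b_k-a_i)/\eo)_s}{(1+(a_k-a_i)/\eo)_s},\\
G'_j(z)&=\sum_{s\geq0}z^{-s-1-b_j/\eo}\prod_{k=1}^N
\frac{(1+(b_j-a_k)/\eo)_s}{(1+(b_j-b_k)/\eo)_s}.
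\end{aligned}
\end{equation}
These are the series of \cite{FL07}. To obtain the second in the minimal model, insert the Burge
basis and use \eqref{flw}. By \eqref{Zempty}, only a single column in diagram $j$ contributes.
Every such column is Burge, because the intermediate sector has $\eta_{j-1}-\eta_j\geq2$.
A column of length $s$ gives term $s$ of $G'_j$, and removing the Heisenberg factor gives
$(1-1/z)^g$. The first series follows by passing to the dual modules, $(a,b)\to(-b,-a)$.

The $G'_j$ are linearly independent, since their exponents are distinct modulo $\ZZ$.

\section{Three minimal models}\label{s.three}
{\it We add two auxiliary models, and define the constants with which the three are glued.}

\subsection{The auxiliary parameters}
From now on $p<p'$. Let $\pi=(\Lambda,\Lambda')$ be the primary field that we wish to insert.
We take $\Lambda$ and $\Lambda'$ to have at most $\ell$ rows, where $1\leq\ell\leq N-1$.
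Choose an integer $n$ such that
\begin{equation}\label{n}
n\geq2,\qquad np-p'\geq N,\qquad
n\geq2+\max(\Lambda_1,\Lambda_1')\ \ \text{if $\Lambda\neq\emptyset$ and $\Lambda'\neq\emptyset$}.
\end{equation}
The choice $n=p'$ always works. We label the three models by $\alpha=0,+,-$. The model $0$ is
the original one, and we often omit this superscript. The other two have
\begin{equation}\label{aux}
\boxed{\,(\eo^+,\et^+)=(-\eo,\ \et+n\eo),\qquad(\eo^-,\et^-)=(\eo+n\et,\ -\et)\,}
\end{equation}
They are the minimal models $\cM_N^{p,\,np-p'}$ and $\cM_N^{np'-p,\,p'}$. A sector
$\sigma=(\lambda,\lambda')$ determines the sectors $(\lambda,\emptyset)$ and
$(\emptyset,\lambda')$ of these models. We set
\[
a^+=\delta\,\eo^++\eta\,\et^+,\qquad a^-=\xi\,\eo^-+\delta\,\et^-,\qquad
X_\sigma=L(a)\otimes L^+(a^+)\otimes L^-(a^-).
\]
The ratio $\et/\eo$ cancels from the total conformal dimension of $X_\sigma$, which is
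\begin{equation}\label{h}
h(\sigma)=\frac n2\big(\la\lambda,\lambda\ra+\la\lambda',\lambda'\ra\big)
-\la\lambda,\lambda'\ra+(n-2)\la\delta,\lambda+\lambda'\ra .
\end{equation}
Modulo $\ZZ$, it depends only on $|\sigma|$.

\subsection{Brackets}
For $y=x+k\epsilon$ with $k\in\ZZ$, set
\[
[x,y]_\epsilon=\prod_{s=0}^{k}(x+s\epsilon)\quad\text{if }k\geq-1,\qquad
[x,y]_\epsilon=\prod_{s=k+1}^{-1}(x+s\epsilon)^{-1}\quad\text{if }k<-1 .
\]
We have the reflection formula
\begin{equation}\label{reflect}
[x+\epsilon,y-\epsilon]_\epsilon\,[-x,-y]_\epsilon=(-1)^{k-1}.
\end{equation}
For a triple $\bv=(v^0,v^+,v^-)$ with $v^+-v^0\in\ZZ\eo$ and $v^--v^0\in\ZZ\et$, we write
$[\bv]_+=[v^0,v^+]_{\eo}$ and $[\bv]_-=[v^0,v^-]_{\et}$. Examples of such triples are
$\ba_i=(a_i,a_i^+,a_i^-)$, $\be=(\et,\et^+,0)$ and $\bff=(\eo,0,\eo^-)$.

\subsection{The gluing constants}\label{constants}
If $\bb_i=\ba_i+\mu_i\be+\nu_i\bff$ with integers $\mu_i,\nu_i\geq0$, we define
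\begin{equation}\label{C}
\boxed{\,C(\bb|\ba)=\prod_{i,j=1}^N
\frac{\prod_{u=0}^{\mu_i-1}\prod_{v=0}^{\nu_i-1}(a_i-b_j+u\et+v\eo)}
{\prod_{u=0}^{\mu_i-1}[\ba_i-\bb_j+u\be]_+\ \prod_{v=0}^{\nu_i-1}[\ba_i-\bb_j+v\bff]_-}\,}
\end{equation}
For a step, $C(\bb|\ba)$ is finite and non-zero. Indeed, \eqref{step} gives
$\bar\eta_{i+1}<\eta_i+u<\bar\eta_i$, so that $a_i-b_j+u\et\notin\ZZ\eo$ for all $j$. In the
same way, $a_i-b_j+v\eo\notin\ZZ\et$.

\subsection{Two identities}
Let $\eo,\et$ and $a$ be generic, with the integers $(a_i^+-a_i)/\eo$ and $(a_i^--a_i)/\et$
fixed. Since $[\bv+\bff]_+=[\bv]_+/v^0$ and $[\bv+\be]_-=[\bv]_-/v^0$, the recursions
\[
\Gamma(\bv+\be)=[\bv]_+\Gamma(\bv),\qquad\Gamma(\bv+\bff)=[\bv]_-\Gamma(\bv)
\]
are compatible, and $C(\bb|\ba)=\prod_{i,j}\Gamma(\ba_i-\bb_j)/\Gamma(\bb_i-\bb_j)$.
Put $K=C(\bb|\ba)/[-\be]_+$, and write $\be_i$ for $\be$ in position $i$. For $\mu_i>0$ and
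$\mu_j>0$, the first recursion gives
\begin{equation}\label{cc}
\begin{aligned}
c_i&:=C(\bb|\ba+\be_i)\,C(\ba+\be_i|\ba)
=K\,\frac{\prod_k[\ba_i-\bb_k]_+}{\prod_{k\neq i}[\ba_i-\ba_k]_+},\\
c'_j&:=C(\bb|\bb-\be_j)\,C(\bb-\be_j|\ba)
=K\,\frac{\prod_k[\ba_k-\bb_j]_+}{\prod_{k\neq j}[\bb_k-\bb_j]_+}.
\end{aligned}
\end{equation}

\section{An exchange relation}\label{s.exchange}
{\it We show that, with the constants \eqref{C}, the braiding matrices of the three models cancel.}

\subsection{Fields}
Let $\MM_\bd=\bigoplus_{|\sigma|=\bd}X_\sigma$. A {\it field} of type $X$ and degree $\bd'$ is
a family of morphisms $F:X\boxtimes\MM_\bd\to\MM_{\bd+\bd'}$, one for each $\bd$. The product
of two fields is $FF'=F\circ(1\boxtimes F')$. A {\it component} of a field is its restriction
to a direct summand of its type. We write $F\sim F'$ if, on each $\MM_\bd$, the product $FF'$
is a non-zero constant times the composition of $F'F$ with the braiding of the two types.
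The constant may depend on $\bd$.

The field $O_{m,m'}$ has type $X_{((m),(m'))}$ and degree $(m,m')$. On each step
$\sigma\to\tau$ of type $(m,m')$, it is defined by
\[
O_{m,m'}=C(\bb|\ba)\ \Phi_{m,m'}\otimes\Phi^+_{m,0}\otimes\Phi^-_{0,m'}.
\]
In this section we prove that
\begin{equation}\label{exchange}
\boxed{\,O_{m,m'}\sim O_{1,0},\qquad O_{m,m'}\sim O_{0,1}\,}
\end{equation}
If $p=N$, the field $O_{1,0}$ is absent, here and below. The two relations are related by
$\eo\leftrightarrow\et$, so we prove the first. Fix sectors with $|\tau|=|\sigma|+(m+1,m')$.
We may assume that the fusion rules allow an intermediate sector in at least one of the two
orders, since otherwise both products vanish.

\subsection{A sum of residues}\label{residues}
We first take generic parameters, as in \eqref{cc}. For $d\in\ZZ$, consider the rational function
\begin{equation}\label{R}
R_d(w)=\prod_{k=1}^N\frac{[w-b_k,\ w+d\eo-b_k^+]_{\eo}}{[w-a_k,\ w+d\eo-a_k^+]_{\eo}}.
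\end{equation}
A factor with $\mu_k=0$ is a polynomial. The other factors have simple poles, of two kinds,
\[
(w,\,w+d\eo)=(a_i-s\eo,\ a_i^+-s^+\eo^+)\quad\text{or}\quad
\big(b_j+(s+1)\eo,\ b_j^++(s^++1)\eo^+\big),
\]
where $s,s^+\geq0$. For $s=s^+=0$, the residue of $KR_d$ at a pole of the first kind is $c_i$.
By \eqref{reflect}, that at a pole of the second kind is $-\varsigma c'_j$, where
$\varsigma=(-1)^{n(m+1)-m'}$. Increasing $s$ or $s^+$ by one moves one end of each bracket.
This multiplies the residue by the ratio of consecutive coefficients in \eqref{series}, for the
model $0$ or $+$, respectively. Therefore, with $\theta=z\partial_z$ and for every $t\geq0$,
\begin{equation}\label{duality}
\sum_{\mu_i>0}c_i\,(\theta^tG_i)(z)\,G_i^+(z)
-\varsigma\sum_{\mu_j>0}c'_j\,(\theta^tG'_j)(z)\,G_j'^{\,+}(z)
=K\sum_{d\in\ZZ}P_t(d)\,z^d ,
\end{equation}
where $P_t(d)$ is the sum of all finite residues of $(-w/\eo)^tR_d(w)$.

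At infinity, $R_d(w)$ is $w^{m'-n(m+1)}$ times the exponential of a series in $1/w$. The
coefficients of this series are power sums of arithmetic progressions, and so are polynomial in
$d$. Hence $P_t(d)$ is a polynomial in $d$, whose coefficients are polynomial in
$a,\eo^{\pm1},\et$.

\subsection{The forbidden channels drop out}
We now specialise \eqref{duality} to the minimal model. The denominators in \eqref{series} do
not vanish. By our assumption, $\xi$ and $\bar\xi$ satisfy \eqref{step}, and
$\eta_k\leq\bar\eta_k\leq\eta_{k-1}$, with equality on the right for at most one $k$ modulo $N$.

\subsubsection{No equality}
All channels with $\mu_i>0$ or $\mu_j>0$ are allowed by \eqref{step}, and $K$ is finite by
{\bf\ref{constants}}.

\subsubsection{One equality}
Let $\bar\eta_{i+1}=\eta_i$. Then only channel $i$ is allowed in the first sum, and only channel
$i+1$ in the second. The constant $K$ contains the factor $1/[\ba_i-\bb_{i+1}]_+$, which
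specialises to $1/[r\eo,-r^+\eo]_{\eo}$ with integers $r,r^+\geq1$. This is a product of linear
factors, one of which is zero. The other factors of $K$ are finite, as in {\bf\ref{constants}},
so $K=0$. For a forbidden channel $k$ of the first sum, $\bar\eta_{k+1}<\eta_k<\bar\eta_k$.
For a forbidden channel $k$ of the second, $\eta_k<\bar\eta_k<\eta_{k-1}$. So the ratios of
brackets in \eqref{cc} are finite for these channels, and their constants $c_k$ and $c'_k$ vanish.

In both cases, \eqref{duality} holds with the sums restricted to the allowed channels.

\subsection{From series to intertwiners}
A power of $1-z$ annihilates the right hand side of \eqref{duality}. The powers of $z$ are
bounded below in the first sum, and bounded above in the second. So the first sum, and
$\varsigma$ times the second, are the expansions at $0$ and $\infty$ of one rational function.
After analytic continuation through either half-plane, the function
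\[
\sum_ic_i\,G_i(z)G_i^+(z^+)-\varsigma\sum_jc'_j\,G'_j(z)G_j'^{\,+}(z^+)
\]
therefore vanishes on $z=z^+$ with all of its $z$-derivatives. Hence it vanishes identically.

The prefactors in the two lines of \eqref{fourpoint} differ by a phase that depends only on
$(m,m')$. In the model $-$, both orders give the same single intertwiner. Since the products
$G'_j(z)G_k'^{\,+}(z^+)$ are linearly independent, an identity between these top matrix elements
is an identity between morphisms. This proves \eqref{exchange}.

\section{From the exchange relation to operator products}\label{s.ope}
{\it We show that the most singular term in a product of one-row fields contains every
intertwiner of the field $(\Lambda,\Lambda')$.}

\subsection{Products and components}
By the hexagon axioms and the naturality of the braiding, the relation $F\sim F'$ is preserved
on taking products and components in either argument. This is the categorical form of Dong's
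lemma. Call $F$ {\it local} if $F\sim O_{1,0}$ and $F\sim O_{0,1}$. By \eqref{exchange}, every
component of a product of fields $O_{m,m'}$ is local.

\subsection{Uniqueness}\label{unique}
The next argument is modelled on Goddard's uniqueness theorem. Every sector other than
$(\emptyset,\emptyset)$ is the end of a step of type $(1,0)$ or $(0,1)$. More precisely, if
$\lambda\neq\emptyset$, one removes the last cell of the lowest row of length $\lambda_1$,
and similarly for $\lambda'$. Since the summands of $\MM_\bd$ are simple and pairwise
non-isomorphic, $O_{1,0}$ and $O_{0,1}$ are surjective.

Let $F$ and $F'$ be local, of the same type and degree, and suppose that they agree on
$\MM_\bd$ up to a non-zero constant. By locality, so do $FO_{1,0}$ and $F'O_{1,0}$.
By surjectivity, $F$ and $F'$ then agree on $\MM_{\bd+(1,0)}$ up to a non-zero constant.
The same applies to $\MM_{\bd+(0,1)}$. So a local field is determined, up to such constants, by
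its value on the unit object $\MM_{(0,0)}$. This has two consequences.

\subsubsection{Only diagonal components survive}\label{diagonal}
A local field of degree $\bd$ and simple type vanishes, unless its type is one of the
$X_\sigma$ with $|\sigma|=\bd$.

\subsubsection{All one-row fields exchange}\label{mutual}
The product $O_{1,0}^{\,m}O_{0,1}^{\,m'}$ is surjective. It therefore has a component that
equals $O_{m,m'}$ on $\MM_{(0,0)}$, and hence on every $\MM_\bd$ up to a non-zero constant.
It follows that $O_{k,k'}\sim O_{m,m'}$ for all $(k,k')$ and $(m,m')$.

\subsection{The most singular term}\label{leading}
Write $O_j=O_{\Lambda_j,\Lambda'_j}$. Let $\pi_j$ be the sector made of row $j$ of
$(\Lambda,\Lambda')$, and $\pi^{(j)}$ the sector made of the first $j$ rows. For $i<j$, set
\begin{equation}\label{g}
g_{ij}=\frac{n(\Lambda_i\Lambda_j+\Lambda'_i\Lambda'_j)-\Lambda_i\Lambda'_j-\Lambda'_i\Lambda_j}{N}
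+(n-2)(\Lambda_j+\Lambda'_j).
\end{equation}
From \eqref{h}, $h(\pi^{(j)})=h(\pi_j)+h(\pi^{(j-1)})-\sum_{i<j}g_{ij}$.

We define local fields $F_j$ of type $X_{\pi^{(j)}}$, starting from $F_1=O_1$. The type of
$O_jF_{j-1}$ is multiplicity-free. We let $F_j$ be the component that corresponds to the step
$\pi^{(j-1)}\to\pi^{(j)}$, with the intertwiners for this step normalised as in
{\bf\ref{onerow}}.

By {\bf\ref{diagonal}}, every other non-zero component has type $X_\sigma$, where
$\pi^{(j-1)}\to\sigma$ is a step. Write $\pi^{(j)}=(\lambda,\lambda')$ and
$\sigma=(\lambda+u,\lambda'+u')$. In $\pi^{(j)}$, all new cells lie in the lowest available
row, so $u$ and $u'$ are sums of positive roots. We have
\begin{multline*}
h(\sigma)-h(\pi^{(j)})=\la n\lambda-\lambda'+(n-2)\delta,\,u\ra
+\la n\lambda'-\lambda+(n-2)\delta,\,u'\ra\\
+\frac n2\big(\la u,u\ra+\la u',u'\ra\big)-\la u,u'\ra .
\end{multline*}
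The two linear terms are non-negative by \eqref{n}, where we note that $u=0$ if
$\Lambda=\emptyset$ and $u'=0$ if $\Lambda'=\emptyset$. The quadratic part is positive definite.
So the difference is a positive integer. By associativity, and since the top matrix elements in
{\bf\ref{onerow}} are $1$, we obtain, between any two states,
\begin{equation}\label{ope}
(1-x)^{\sum_{i<j}g_{ij}}\,O_j(1)F_{j-1}(x)\ \text{ is holomorphic at $x=1$, with value }F_j(1).
\end{equation}

\subsection{Pairs of rows}
Let $i<j$. The same argument, applied to rows $i$ and $j$ alone, shows that the matrix elements
of $(1-x)^{g_{ij}}O_j(1)O_i(x)$ are holomorphic at $x=1$. Their exponents at $x=0$ are congruent
modulo $\ZZ$. Up to a power of $x$, they are therefore single-valued and holomorphic for
$x\neq0$. By {\bf\ref{mutual}}, their expansions at infinity are given by the opposite order.
They thus have at most poles at $0$ and $\infty$, and are finite sums of powers of $x$.
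Hence, as formal series on each $\MM_\bd$,
\begin{equation}\label{locality}
(z_j-z_i)^{g_{ij}}\,O_j(z_j)O_i(z_i)=\zeta\,(z_i-z_j)^{g_{ij}}\,O_i(z_i)O_j(z_j),
\end{equation}
where $\zeta\neq0$ is a constant, and each binomial is expanded in its second variable.

\subsection{No intertwiner is lost}\label{nondegenerate}
Between two fixed sectors $\sigma$ and $\tau$, a field is an element of $A\otimes A'$. Here $A$
is a space of morphisms of the model $0$, and $A'$ is one of the product of the auxiliary
models. Call the element {\it non-degenerate} if it defines an isomorphism $(A')^*\to A$.
We show by induction that $F_j$ is non-degenerate for all $\sigma$ and $\tau$.

The fields $O_j$ are non-degenerate, since $C(\bb|\ba)\neq0$ for every step. Consider
$O_jF_{j-1}$. By {\bf\ref{fusion}}, its spaces $A$ and $A'$ decompose over the same set of
intermediate sectors. The element is block diagonal in this decomposition, and each block is a
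tensor product of non-degenerate elements. So $O_jF_{j-1}$ is non-degenerate.

The spaces $A$ and $A'$ also decompose over the sectors in the fusion of $\pi_j$ with
$\pi^{(j-1)}$. By {\bf\ref{diagonal}}, the element is block diagonal in this decomposition as
well. Each block is then non-degenerate, and $F_j$ is one of them.

\section{The building block of an arbitrary primary field}\label{s.main}
{\it We glue $\ell$ webs, show that the sum terminates, and identify its value.}

\subsection{The chain}
A {\it state} $t=(\sigma,Y^0,Y^+,Y^-)$ is a sector together with one Burge tuple for each
model. Its weight is $h(t)=h(\sigma)+|Y^0|+|Y^+|+|Y^-|$. If $t'=(\tau,W^0,W^+,W^-)$ and
$\sigma\to\tau$ is a step, we set
\begin{equation}\label{web}
\cW(t'|t)=C(\bb|\ba)\prod_{\alpha=0,+,-}
\frac{Z^\alpha(b^\alpha,W^\alpha|a^\alpha,Y^\alpha)}{Z^\alpha(b^\alpha,W^\alpha|b^\alpha,W^\alpha)},
\end{equation}
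where $Z^\alpha$ is \eqref{Z} with the parameters $\eo^\alpha,\et^\alpha$.

Now fix $t_0=(\sigma,Y,Y^+,Y^-)$ and $t_\ell=(\tau,W,W^+,W^-)$, with $|\tau|=|\sigma|+|\pi|$,
and write $\omega=(Y^+,Y^-,W^+,W^-)$. The instanton series of the chain is
\begin{equation}\label{P}
P(x_1,\dots,x_{\ell-1})=\sum_{t_1,\dots,t_{\ell-1}}\ \prod_{k=1}^{\ell-1}x_k^{h(t_k)}\
\prod_{j=1}^{\ell}\cW(t_j|t_{j-1}),
\end{equation}
where step $j$ has type $(\Lambda_j,\Lambda'_j)$. Let $h_k\geq0$ be the least value of $h$ on
the sectors that are reached from $\sigma$ by steps of types
$(\Lambda_{k+1},\Lambda'_{k+1}),\dots,(\Lambda_\ell,\Lambda'_\ell)$, and set
\[
E_k=h(t_0)+h(t_\ell)-h_k+\sum_{i\leq k<j}g_{ij}.
\]
The building block is the finite sum
\begin{equation}\label{block}
\boxed{\,\cB^{\,\omega}_{\pi}(\tau,W|\sigma,Y)
=\sum_{\substack{t_1,\dots,t_{\ell-1}\\ h(t_k)\leq E_k}}\ \prod_{j=1}^{\ell}\cW(t_j|t_{j-1})\,}
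\end{equation}
No denominator in this sum vanishes.

\subsection{The main result}\label{theorem}
{\it Let $\pi=(\Lambda,\Lambda')$ be any primary field of $\cM_N^{p,p'}$, let $n$ satisfy
\eqref{n}, and put $\kappa=|\Lambda|\et+|\Lambda'|\eo$.

{\bf 1.} The coefficient of a monomial in \eqref{P} vanishes if the exponent of some $x_k$
exceeds $E_k$. Thus $P$ terminates, and $P(1,\dots,1)=\cB^{\,\omega}_\pi$.

{\bf 2.} For each $\omega$, there is an intertwiner
$\Phi^\omega:L(\pi)\boxtimes L(\sigma)\to L(\tau)$ such that, for all Burge $Y$ and $W$,
\begin{equation}\label{main}
\boxed{\,\frac{\la b,W|\,\Phi^\omega(1)\otimes H(\kappa+\ell NQ,\kappa;1)\,|a,Y\ra}{Z(b,W|b,W)}
=\cB^{\,\omega}_\pi(\tau,W|\sigma,Y)\,}
\end{equation}

{\bf 3.} The $\Phi^\omega$ span the space of all intertwiners
$L(\pi)\boxtimes L(\sigma)\to L(\tau)$.}

\subsection{The chain as a correlation function}
The charges of web $j$ in the three models are $\kappa_j^0=\Lambda_j\et+\Lambda'_j\eo$,
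$\kappa_j^+=\Lambda_j\et^+$ and $\kappa_j^-=\Lambda_j'\eo^-$. Let $H_j(z)$ be the product over
$\alpha$ of the operators $H^\alpha(\kappa_j^\alpha+NQ^\alpha,\kappa_j^\alpha;z)$.
By \eqref{flw}, $\cW$ is the matrix of $O_j(1)\otimes H_j(1)$ in the Burge basis. So, for
$x_k=z_k/z_{k+1}$ and up to a monomial, $P$ is the coefficient of $|t_\ell\ra$ in
\begin{equation}\label{correlator}
O_\ell(z_\ell)\cdots O_1(z_1)\otimes H_\ell(z_\ell)\cdots H_1(z_1)\,|t_0\ra .
\end{equation}
A term of \eqref{P} has total degree $h(t_k)-h(t_0)-\sum_{i\leq k}h(\pi_i)$ in the variables
$z_1,\dots,z_k$ of \eqref{correlator}. Using
$\et/\eo+\et^+/\eo^+=\eo/\et+\eo^-/\et^-=-n$, we find
\[
-\sum_\alpha\frac{\kappa_j^\alpha(\kappa_i^\alpha+NQ^\alpha)}{N\eo^\alpha\et^\alpha}=g_{ij}.
\]
The Heisenberg factors therefore supply exactly the powers that remove the singularities in
\eqref{ope} and \eqref{locality}. This is the reason for gluing the rows in decreasing order of
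length. The operator in \eqref{correlator} is $T_\ell\,\otimes:\!H_\ell\cdots H_1\!:$, where
\[
T_k(z_1,\dots,z_k)=\prod_{i<j\leq k}(1-z_i/z_j)^{g_{ij}}\ O_k(z_k)\cdots O_1(z_1).
\]

\subsection{The sum terminates}
Take a matrix element of $T_\ell$ from a vector of conformal dimension $h_{in}$ in $X_\sigma$
to one of conformal dimension $h_{out}$ in $X_\tau$. By \eqref{locality}, we can move
$O_1,\dots,O_k$ to the left of the other fields, if we re-expand the binomials with
$i\leq k<j$. In the new order, the product of the fields has degree at most
$h_{out}-h_k-\sum_{i\leq k}h(\pi_i)$ in $z_1,\dots,z_k$. The binomials add at most
$\sum_{i\leq k<j}g_{ij}$. The normal-ordered Heisenberg operator adds at most the Heisenberg
level of the final vector. The sum of this level and $h_{out}$ is $h(t_\ell)$.

Comparing with the degree found after \eqref{correlator} gives $h(t_k)\leq E_k$, which proves
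part {\bf 1}. The same argument shows that every matrix element of every $T_k$ is a finite sum
of monomials.

\subsection{The value of the sum}
We claim that $T_j(1,\dots,1)=F_j(1)$. This is clear for $j=1$. If it holds for $j-1$, then by
scaling,
\[
T_j(x,\dots,x,1)=(1-x)^{\sum_{i<j}g_{ij}}\,O_j(1)F_{j-1}(x).
\]
The matrix elements on the left are finite sums, so their values at $x=1$ are their limits.
The claim follows from \eqref{ope}.

By {\bf\ref{nondegenerate}}, between $\sigma$ and $\tau$ we have
$F_\ell=\sum_s\Phi_s\otimes\Psi_s$, where $\{\Phi_s\}$ is a basis of the intertwiners of the
model $0$, and $\{\Psi_s\}$ is a basis of those of the auxiliary models. Let $f_s(\omega)$ be
the entry $\omega$, in the Burge basis, of $\Psi_s(1)$ times the auxiliary normal-ordered
Heisenberg operators. Then \eqref{main} holds with $\Phi^\omega=\sum_sf_s(\omega)\Phi_s$,
which proves part {\bf 2}.

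The operators $\Psi_s(1)$ are linearly independent, and the Heisenberg operators are non-zero.
So the functions $f_s$ are linearly independent, which proves part {\bf 3}.

\section{The conformal blocks}\label{s.blocks}
{\it We glue the new building blocks on the sphere and on the torus.}

\subsection{Linear conformal blocks}
Consider primary fields $\varpi_1,\dots,\varpi_r$ at $|z_1|<\dots<|z_r|$. Choose a sector
$\sigma_0$ for the initial module. By {\bf\ref{fusion}}, each later module of a non-zero block
is labelled by a unique sector $\sigma_i$ with $|\sigma_i|=|\sigma_{i-1}|+|\varpi_i|$. Let
$\ell_i$, $\kappa_i$ and $\omega_i$ be the data of {\bf\ref{theorem}} for $\varpi_i$, and put
$\gamma_{ij}=\kappa_j(\kappa_i+\ell_iNQ)/N\eo\et$. Inserting the Burge basis in each channel,
and removing the Heisenberg factor, gives
\begin{multline}\label{sphere}
\la\sigma_r|\Phi^{\omega_r}(z_r)\cdots\Phi^{\omega_1}(z_1)|\sigma_0\ra
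=\prod_{i=1}^rz_i^{\Delta(\sigma_i)-\Delta(\sigma_{i-1})-\Delta(\varpi_i)}
\prod_{i<j}\Big(1-\frac{z_i}{z_j}\Big)^{\gamma_{ij}}\\
\times\sum_{Y^{(i)}\ \text{Burge}}\ \prod_{i=1}^r z_i^{\,|Y^{(i)}|-|Y^{(i-1)}|}\
\cB^{\,\omega_i}_{\varpi_i}\big(\sigma_i,Y^{(i)}\big|\sigma_{i-1},Y^{(i-1)}\big),
\end{multline}
where $Y^{(0)}=Y^{(r)}=\emptyset$.

\subsection{Cyclic conformal blocks}
If $L(\sigma_r)\cong L(\sigma_0)$, the two vectors $a$ differ by a permutation and a common
shift. By \eqref{recursion}, the same permutation of the diagrams identifies the two Burge
bases. The trace of $q^{L_0-\Delta(\sigma_0)}\Phi^{\omega_r}(z_r)\cdots\Phi^{\omega_1}(z_1)$ is
then the right hand side of \eqref{sphere}, with two changes. We identify $Y^{(0)}$ with
$Y^{(r)}$ and sum over it with weight $q^{|Y^{(0)}|}$, and we multiply by
\[
(q;q)_\infty\prod_{i,j=1}^r(qz_i/z_j;q)_\infty^{\gamma_{ij}},\qquad
(x;q)_\infty=\prod_{k\geq0}(1-xq^k),
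\]
which removes the rest of the Heisenberg trace.

By part {\bf 3} of {\bf\ref{theorem}}, these expressions span all linear and all cyclic
conformal blocks of primary fields of $\cM_N^{p,p'}$.

\section{A fusion channel of multiplicity two}\label{s.example}
{\it We illustrate how the auxiliary partitions separate two intertwiners.}

Take $\cM_3^{6,7}$, with $\eo=-6$, $\et=7$ and $n=2$, and the adjoint field
$\pi=((2,1),\emptyset)$. It has $\Delta(\pi)=\frac32$ and $\kappa=21$. Take $\eta=(4,2,0)$,
$\bar\eta=(5,3,1)$ and $\xi=\bar\xi=(6,3,0)$. The multiplicity is that of $\mathbf8$ in
$\mathbf8\times\mathbf8$ at level $3$, which is two. We have $a=a^+=(-8,-4,0)$.

Let $W$, $W^\pm$ and $Y^-$ be empty. Only single columns contribute to \eqref{P}. Up to a
common constant, $\cB$ is then the sum over $d\leq0$ of the residues of the second kind of
$R_d$ in {\bf\ref{residues}}. By \eqref{Z}, a single cell in $Y_k$ multiplies $R_d(w)$ by
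\[
\frac{w-Q-a_k}{w-\eo-a_k}\ \prod_j(b_j-a_k).
\]
A single cell in $Y^+_k$ multiplies it by the same expression for the model $+$, evaluated at
$w+d\eo$. Since $R_d=O(w^{-6})$, we may sum the remaining residues instead. These occur only
for $d=0,-1,-2$, where, with $A(w)=w(w+4)(w+8)$,
\[
R_0=\frac1{A(w)A(w-1)},\qquad R_{-1}=\frac1{A(w-1)A(w+5)},\qquad
R_{-2}=\frac{A(w+6)\,R_{-1}}{A(w+11)}.
\]
Let $y_k$ be the value of $\cB$ for a single cell in $Y_k$, divided by its value for
$Y=\emptyset$. We find
\[
\begin{array}{l|ccc}
 & y_1&y_2&y_3\\ \hline
Y^+=\emptyset& 735/2&-273/2&63/2\\
Y^+=(\emptyset,\ws,\emptyset)&441&-63&105
\end{array}
\]
The Ward identities of $J_{-1}$ and $L_{-1}$ require $y_1-2y_2+y_3=32\kappa=672$ and
$y_3-y_1=8(\eo\et\Delta(\pi)+\kappa Q)=-336$. Both rows satisfy them. The rows are different,
so these two choices of $\omega$ give a basis of the intertwiners.

\section{Comments and open questions}\label{s.comments}

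\subsubsection*{Outline of result}
To insert an arbitrary primary field $(\Lambda,\Lambda')$ in a conformal block of
$\cM_N^{p,p'}$, one proceeds in four steps.
{\bf 1.} Choose $n$ as in \eqref{n}, and form the auxiliary models \eqref{aux}.
{\bf 2.} For each row, take one basic web in each of the three models, with the constant
\eqref{C}, as in \eqref{web}.
{\bf 3.} Glue the rows, longest first, with unit couplings and Burge intermediate states,
as in \eqref{block}.
{\bf 4.} Use the auxiliary external partitions to select a vector in the multiplicity space.
For $\ell=1$, the auxiliary models contribute only a constant, and one recovers the FLW blocks
of \cite{AB,BFS}. For $N=2$, these are the Virasoro blocks of \cite{FW}.

\subsubsection*{A basis of labels}
The labels $\omega$ give a spanning set. The dimension is known from {\bf\ref{fusion}}, so a
basis can be extracted in finitely many steps in any given case. We do not have a combinatorial
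rule that selects one in general.

\subsubsection*{Interpretation}
The pairs $(\eo^\alpha,\et^\alpha)$ are the weights at the three fixed points of a toric surface
with two intersecting curves of self-intersection $-n$. This suggests reading the sectors as
fluxes through these curves, and \eqref{C} as the corresponding edge factor. Our derivation does
not use this interpretation.

\subsubsection*{Five dimensions}
We took the 4D limit before gluing, because Sections {\bf\ref{s.exchange}} and
{\bf\ref{s.ope}} use the tensor category of the minimal model. Whether the 5D chain also
terminates is left open.

\end{document}
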